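\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Complex dimensions of planar lattice sets]{Complex Dimensions and Tube Volumes of Planar Lattice Self-similar Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The area of the $\varepsilon$-neighbourhood of a planar lattice self-similar set of dimension $D$ is asymptotically $\varepsilon^{2-D}$ times a periodic function of $\log\varepsilon$. We show that this function is never five times continuously differentiable if $D$ is not an integer and the open set condition holds with a polygonal or a convex set. The polygonal set may be disconnected, and the rotations and translations are arbitrary. It follows that every such set has infinitely many complex dimensions on its critical line. In particular Lapidus's conjecture on Minkowski measurability holds for these sets.
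\end{abstract}

\maketitle

\section{Introduction}

Let $V(\varepsilon)$ be the volume of the $\varepsilon$-neighbourhood of a compact set $F\subset\R^d$ of box dimension $D$. The set is \emph{Minkowski measurable} if $\varepsilon^{D-d}V(\varepsilon)$ has a positive finite limit as $\varepsilon\to0$. Interest in this property comes largely from spectral theory, since on the line it governs the second term in the eigenvalue asymptotics of a drum with fractal boundary \cite{LP}.

For self-similar sets with the open set condition the outcome depends on the contraction ratios. The system is \emph{lattice} if these are all integer powers of one number $r\in(0,1)$, and the least such $r$ is its \emph{base}. Attractors of nonlattice systems are Minkowski measurable \cite{Lap,Fal,Gat}. In the lattice case renewal theory gives
\begin{equation}\label{eq:G}
V(\varepsilon)=\varepsilon^{d-D}\big(G(\log\varepsilon)+o(1)\big),
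\end{equation}
where $G$ is bounded, positive and of period $\log(1/r)$, see \cite{Gat,KPW}. The nonzero Fourier coefficients of $G$ correspond to the \emph{complex dimensions} of $F$ with real part $D$ \cite{LvF,LRZ}. Renewal theory does not show that any of the non-real ones occur. Lapidus \cite[Conjecture~3]{Lap} conjectured that nontrivial lattice sets are not Minkowski measurable, which is to say that at least one occurs. The theory of self-similar strings in \cite{LvF} leads one to expect infinitely many.

On the line the conjecture was proved by Lapidus and van Frankenhuijsen \cite{LvF} when the open set is an interval, and by Kombrink and Winter \cite{KW} in general. In higher dimensions it has been proved when the tube volume inside a generator is polynomial \cite{LPW} or piecewise polynomial \cite{KPW}, and recently for the regular $n$-flake dusts \cite{FL}. These results rest on an explicit description of the tube volume.

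Here we treat both questions in the plane, in a setting where no such description is available.

\subsection*{Model problems}

For the Sierpinski gasket every hole is a copy of one triangle. Thus $G$ is piecewise analytic, and $G''$ jumps at the radius at which the holes fill up.

For a second model, cut an L-shaped tile into $4^m$ similar tiles and discard some of them. Slide a block of the others an irrational distance along a straight cut, and place in a vacated space a smaller tile turned through an irrational multiple of $\pi$. The system is lattice if all ratios are powers of $2$. Now the holes can have infinitely many shapes and fractal walls. The singularities of $G$ can come with both signs, and nothing obviously prevents them from cancelling. Indeed a uniformly convergent sum of step functions may be smooth, as the binary expansion of a real number shows.

\subsection*{Results}

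A nonempty open set $O$ is \emph{feasible} for a finite system of similarities $S_i$ if the sets $S_iO$ are disjoint and contained in $O$. It is \emph{polygonal} if it is the interior of a finite union of closed triangles.

\begin{thm}\label{thm:main}
Let $F\subset\R^2$ be the attractor of a lattice system with a polygonal or convex feasible open set, and suppose that $D$ is not an integer. Then the function $G$ in \eqref{eq:G} is not of class $C^5$.
\end{thm}

\begin{cor}\label{cor:main}
Let $F\subset\R^2$ be the attractor of a system with a polygonal or convex feasible open set, and suppose that $D$ is not an integer.
\begin{itemize}
\item[(a)] If the system is lattice, then the tube zeta function $\zeta(s)=\int_0^1\varepsilon^{s-3}V(\varepsilon)\,d\varepsilon$ is singular at $D+2\pi ik/\log(1/r)$ for infinitely many $k\in\Z$.
\item[(b)] $F$ is Minkowski measurable if and only if the system is nonlattice.
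\end{itemize}
\end{cor}

The proof does not locate a singularity. If $G$ is smooth, then the complement of $F$ has no bottlenecks. From this we deduce that the parts of $F$ which face each other across a hole occur in only subexponentially many relative positions. Hence there are fairly long intervals of radii on which the boundary of the neighbourhood undergoes no significant change of structure. On such an interval $\varepsilon V'''(\varepsilon)$ is essentially a positive combination of powers of $\varepsilon$ with more than one exponent, and this is incompatible with \eqref{eq:G}.

We do not settle Lapidus's conjecture in full. For $D<1$ our argument needs only the open set condition, but for $D>1$ the shape of the open set is used, and we say nothing about $d\ge3$. We do not claim that the exponent $5$ is optimal.

Section~2 excludes bottlenecks. Section~3 deals with pieces which meet along a line, and Section~4 counts relative positions in general. In Section~5 we find the good intervals of radii, and in Section~6 we complete the proof.

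\section{Tube Volumes and Bottlenecks}

\subsection{Overview}
A bottleneck produces a singularity of $G$ which cannot be cancelled, because the squared distance function is semiconcave. One-sided bounds of this kind go back to Kneser and Stach\'o \cite{Sta}, and they are also behind the argument on the line in \cite{KW}. This disposes of the case $D<1$. For $D>1$ we obtain a rate of convergence in \eqref{eq:G}.

\subsection{Notation}
Let $S_i$ have ratio $r^{k_i}$, where $\gcd(k_i)=1$, and assume $\diam F=1$. A word $w=w_1\dots w_j$ has \emph{height} $|w|=k_{w_1}+\dots+k_{w_j}$. We write $S_w=S_{w_1}\circ\dots\circ S_{w_j}$ and $F_w=S_wF$. Let $\Lambda_k$ be the set of words of height at least $k$ whose proper prefixes have height less than $k$. The $F_w$ with $w\in\Lambda_k$ are the \emph{pieces of level $k$}. There are $\asymp r^{-kD}$ of them, each of diameter at most $r^k$ and comparable to $r^k$. Pieces are always regarded as labelled by their words, and \emph{descendant} and \emph{ancestor} refer to the words.

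If $O$ is feasible then $F\subset\overline O$, and so $F\cap S_wO=S_w(F\cap O)$ for every $w$. The letters $c$ and $C$ denote positive constants which may change from line to line. We argue by contradiction, so the following is in force throughout.

\begin{asm}
The function $G$ is of class $C^5$.
\end{asm}

Put $W(t)=t^{2-D}G(\log t)$ and $v_n(t)=r^{n(D-2)}V(r^nt)$. Then $v_n\to W$ locally uniformly on $(0,\infty)$.

\subsection{Bottlenecks}

\begin{defn}
The \emph{lens} of distinct points $p,q$ is the intersection of the open discs of radius $|p-q|$ centred at $p$ and $q$. Distinct points $p,q\in F$ form a \emph{bottleneck} if their lens is contained in $O\setminus F$ for some feasible $O$.
\end{defn}

\begin{propn}\label{prop:neck}
There are no bottlenecks.
\end{propn}

\begin{proof}
Let $d(x)=\dist(x,F)$. The function $u=|x|^2-d^2$ is a supremum of affine functions, so $\mu=\Delta u$ is a positive measure. For $\psi\in C_c^\infty(0,\infty)$, integration by parts and $|\nabla d|=1$ give $\int\psi(d)\,d\mu=\int(4\psi+2t\psi')\,dV(t)$. Hence
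\[
r^{n(D-2)}\int\psi(r^{-n}d)\,d\mu\longrightarrow\int\psi\,(2W'-2tW'')\,dt .
\]
So for fixed $a>0$ and small $h$,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}r^{n(D-2)}\mu\{|r^{-n}d-a|\le5ah\}\le Ch .
\end{equation}

Suppose that $p,q$ form a bottleneck, and let $a=|p-q|/2$. Take coordinates $(s,y)$, in units of $a$, in which $p,q=(0,\pm1)$. For small $h$ the box $|s|\le\sqrt h$, $|y|\le4h$ lies in the lens. There $d$ lies between the distance to the boundary of the lens and the distance to $\{p,q\}$, so $|d-(1-|y|)|\le h$. It follows that
\[
u(s,4h)+u(s,-4h)-2u(s,0)\ge2(1-h)^2-2(1-3h)^2\ge4h .
\]
Thus $\partial_y^2u$ has mass at least $1$ on each vertical section of the box. In the original units the box has $\mu$-mass at least $2a^2\sqrt h$.

The same holds for $S_wp,S_wq$ for every $w$. Distinct words of height $n$ give disjoint lenses, and for infinitely many $n$ there are at least $cr^{-nD}$ such words. So the left side of \eqref{eq:upper} is at least $c\sqrt h$, which is impossible for small $h$.
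\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $D<1$]
By Schief's theorem \cite{Sch}, the open set condition implies that some feasible $O$ contains a point $x\in F$. The set $F$ is perfect and totally disconnected. Take $y\in F\setminus\{x\}$ close to $x$, and a relatively clopen $P\subset F$ containing $x$ with $\diam P<|x-y|$. A closest pair of points of $P$ and $F\setminus P$ is then a bottleneck.
\end{proof}

\subsection{Bodies}
From now on $1<D<2$, so no piece lies in a line. In the polygonal case put $B=\overline O$. In the convex case put $B=\conv F$, and replace $O$ by the interior of $B$, which is again feasible. We call $B_w=S_wB$ the \emph{body} of $F_w$, and write $B_P$ for the body of a piece $P$. Bodies are nested, and those of one level have disjoint interiors. So a disc of radius $Cr^k$ meets boundedly many pieces of level $k$.

Both $B$ and $\R^2\setminus O$ are \emph{fat}. By this we mean that, for each $s\le1$, the set contains a disc of radius $cs$ within distance $s$ of any of its points.

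\begin{lem}\label{lem:rate}
There is $\delta\in(0,1)$ such that $v_n=W+O(r^{\delta n})$, uniformly on compact subsets of $(0,\infty)$.
\end{lem}

\begin{proof}
A point within $\varepsilon$ of both $F_i$ and $F_j$, $i\ne j$, is within $\varepsilon$ of $\partial B_i$. So the neighbourhoods of the $F_i$ overlap in area $O(\varepsilon)$, and
\[
v_n=\sum_ir^{k_iD}v_{n-k_i}+O(r^{n(D-1)}).
\]
Hence $(1-\sum_ir^{k_iD}z^{k_i})\sum_{n\ge0}v_n(t)z^n$ is analytic and uniformly bounded on a disc of radius greater than $1$. As $\gcd(k_i)=1$, the first factor has a simple zero at $1$ and no other zero in the closed unit disc. The claim follows from Cauchy's estimates.
\end{proof}

\section{Sides and Sliding Pairs}

\subsection{Overview}
Two pieces whose bodies share a segment can be shifted along it. For tilings such fault lines are the basic source of infinite local complexity \cite{Ken}. We show in Proposition~\ref{prop:slide} that only subexponentially many shifts occur between pieces which both have infinitely many gaps on the segment. Otherwise many small differences of shifts could be added together, until two gaps barely overlap and form a bottleneck.

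That positive entropy forces saturation is the theme of \cite{Hoc}. As in the exact overlaps problem (see \cite{Hoc} and the recent preprint \cite{OAI}), we have no useful lower bound on the differences. We get round this by working with several block lengths at once. No result of those papers is used.

\subsection{Sides}
An \emph{edge} of $B$ is a maximal segment near each of whose inner points $B$ coincides with a half-plane bounded by the line of the segment. A \emph{facet} is an edge of $\conv F$. Edges and facets are together called \emph{sides}, and in the convex case they coincide. Near an inner point of a side, $F$ lies in one closed half-plane, the \emph{inner} one.

The \emph{trace} of a side $\sigma$ is $F\cap\sigma$. The side is \emph{tame} if its trace has finitely many components, and \emph{patterned} otherwise. Given a small parameter $\lambda>0$, it is \emph{long} if its length is at least $\lambda$. There are finitely many long sides, and in the polygonal case we take $\lambda$ so small that all edges are long. These terms are carried over to $F_w$ by $S_w$. The boundary of a subset of a line is always taken relative to that line.

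\begin{lem}\label{lem:sides}
\begin{itemize}
\item[(a)] For small $\lambda$, a facet of a descendant of $F_w$ which lies in a long facet of $F_w$ is long.
\item[(b)] The traces of tame sides have boundedly many components.
\item[(c)] The boundary of the trace of a facet has length zero.
\end{itemize}
\end{lem}

\begin{proof}
Call a facet primary if it meets two of the $F_i$. It then meets one of finitely many lines. These are lines separating two of the $B_i$ in the convex case, and the lines of their edges in the polygonal case. A line meets at most four facets, so there are finitely many primary facets. Any other facet is, together with its trace, the image of a longer facet under some $S_i$. This gives (b). It also gives (a), once $\lambda$ is so small that all facets of the $F_i$ lying in primary facets are long.

For (c), choose $\lambda$ so that the facet is long, and let $Z$ be the boundary of its trace. By (a), the part of $Z$ in an interval of length $r^k$ is covered by boundedly many points and copies, at scale $r^k$, of finitely many nowhere dense compact sets. So the interval has a subinterval of length $cr^k$ which misses $Z$, and $Z$ has no density points.
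\end{proof}

\subsection{Cells and Shifts}

\begin{defn}
Two pieces of the same level, descended from different $F_i$, \emph{slide} if their bodies have patterned edges which share a nondegenerate segment.
\end{defn}

\begin{propn}\label{prop:slide}
The number of maps $S_v^{-1}S_u$, where $F_u,F_v$ are sliding pieces of level $N$, is $e^{o(N)}$.
\end{propn}

Part of the shared segment lies in an edge $\sigma$ of some $B_i$ and an edge $\sigma'$ of some $B_j$. There are finitely many such pairs $\sigma,\sigma'$, and we fix one. Identify their line with $\R$, and put $E=F_i\cap\sigma$ and $E'=F_j\cap\sigma'$.

A \emph{cell} of $\sigma$ of level $k$ is an edge of the body of a level $k$ descendant of $F_i$ which lies in $\sigma$, at distance at least $5r^k$ from the ends of $\sigma$ and of $\sigma'$. Cells of $\sigma'$ are defined likewise. A descendant body meets a cell in finitely many cells and points. Since bodies have disjoint interiors, $E$ coincides on the inside of a cell with the trace of that cell. In particular a cell containing a patterned cell is patterned.

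The \emph{collar} of a cell is its $3r^k$-neighbourhood in $\R$. Its \emph{label} records the cell itself, the part of $E$ in the collar, and the level $k$ edges in $\sigma$ which meet the collar, together with their maps $S_w$. All of these are translated so that the cell begins at $0$, and magnified by $r^{-k}$. The label of a cell determines the labels and relative positions of its descendants.

There are finitely many labels. Indeed the edges which overlap $\sigma$ are copies of finitely many edges of $B$, by Lemma~\ref{lem:sides}(a) in the convex case. Consider the points inside $\sigma$ which are ends of such edges of level $l$, or isolated points of contact of level $l$ bodies in $B_i$ with $\sigma$. By induction on $l$ they are $cr^l$-separated. So for a fixed $l_0$ a collar of level $k$ contains at most one such point of level $k-l_0$. It then meets at most two edges of that level, and two only if they abut. This leaves finitely many possibilities.

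Two level $k$ cells of $\sigma$ and $\sigma'$, with labels $a,b$ and left ends $x,x'$, have \emph{shift} $\tau=r^{-k}(x'-x)$ and \emph{state} $(a,b,\tau)$. Passing to children replaces $\tau$ by $\tau/r+c$, where $c$ lies in a fixed finite set $\mathcal C$. We call $\tau$ \emph{forbidden} for $a,b$ if no two cells have state $(a,b,\tau)$. A \emph{pair} consists of two intersecting patterned cells of the same level, one of $\sigma$ and one of $\sigma'$. Its shift lies in $[-1,1]$.

We are in \emph{Case I} if neither $E$ nor $E'$ contains an interval, and in \emph{Case II} otherwise.

\begin{lem}\label{lem:forb}
There are $\epsilon_0>0$ and $n_0$ with the following properties.
\begin{itemize}
\item[(a)] For any labels of patterned cells, $[-1,1]$ contains a forbidden interval of length $\epsilon_0$.
\item[(b)] In Case I, if a pair with state $(a,b,\tau)$ has a descendant pair $n_0$ levels later, then each of $[\tau-2,\tau]$ and $[\tau,\tau+2]$ contains a forbidden interval of length $\epsilon_0$.
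\end{itemize}
\end{lem}

\begin{proof}
We work in magnified units. A \emph{gap} is an open interval inside one of the edges recorded in a label, which misses the trace of that edge and has both ends in it. The midpoint of a gap of $E$ is at distance at least $\eta$ from $F_i$, where $\eta>0$ depends only on the label and the gap. The same holds for $E'$ and $F_j$.

Let $g_1<g_2$ be the midpoints of two given gaps. Suppose that $E$ and $E'$ are disjoint in $[g_1,g_2]$, but have points there whose distance is small enough in terms of $\eta$. Minimise $|p-q|$ over $p\in F_i$ and $q\in F_j$ in a thin rectangle with midline $[g_1,g_2]$, in which $B_i$ and $B_j$ are the two half-planes. The minimum is positive and small, so it is attained near $\R$ and away from $g_1,g_2$. The lens then lies in the interior of $B_i\cup B_j$ and misses $F$, so we have a bottleneck. Such a shift is therefore forbidden.

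In particular an open interval of shifts is forbidden, namely those for which a given gap of $E'$ begins just before a given gap of $E$ ends. This proves (a).

For (b), fix $a,b$. Let $\mathcal T_n$ be the set of $\tau$ for which cells with these labels, placed with shift $\tau$, have intersecting patterned descendants $n$ levels later. These compact sets decrease. So it is enough to find, for $\tau\in\bigcap_n\mathcal T_n$, a forbidden open interval in $(\tau,\tau+1)$, the other direction being symmetric. There is a point $x$ which lies in patterned descendants of both cells at every level. Thus $x\in E\cap E'$, and both sets have gaps in every neighbourhood of $x$.

If $E$ accumulates at $x$ from the right then, as it contains no interval, it has a gap in $(x,x+\frac12)$. A gap of $E'$ very close to $x$ lies to the left of this one, and moving $E'$ to the right by less than $1$ produces the configuration used for (a). The same applies if $E'$ accumulates at $x$ from the left. In the remaining case, near $x$ the set $E$ lies in $(-\infty,x]$ and $E'$ lies in $[x,\infty)$. Take $g_1$ in a nearby gap of $E$ and $g_2$ in a nearby gap of $E'$. Then every sufficiently small movement to the right is forbidden.
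\end{proof}

\subsection{Adding Small Differences}
Two descendants of one state, $L$ levels later, have shifts which differ by an element of the finite set
\[
\Delta_L=\Big\{\sum_{0\le j<L}r^{-j}c_j:c_j\in\mathcal C-\mathcal C\Big\}.
\]
For an integer $\Theta\ge1/r$ put $s_j=2\Theta^{-j}$. Let $\cY\subset[-1,1]$ satisfy $\cY-\cY\subset\Delta_L$. In Case I, call $j\ge0$ \emph{useful} for $y\in\cY$ if $\cY$ has a point whose distance from $y$ is in $[s_{j+1}/2,s_j]$. In Case II we require such a point on each side of $y$.

\begin{lem}\label{lem:useful}
Given $h>0$, we can choose $\Theta$ so that for all large $L$, all such $\cY$ and all $m$, at most $e^{hL/2}\Theta^m$ points of $\cY$ have at most $m$ useful indices.
\end{lem}

\begin{proof}
Construct sets $\cY=\cY_0\supset\cY_1\supset\cdots$ containing $y$, with $\diam\cY_j\le s_j$, as follows. If $\diam\cY_j\le s_{j+1}$, put $\cY_{j+1}=\cY_j$. Otherwise split $\cY_j$ into at most $\Theta$ parts by consecutive intervals of length $s_{j+1}$, starting at its minimum, and keep the part containing $y$. These choices determine $y$. In Case I every splitting index is useful, and the bound $\Theta^m$ follows.

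In Case II, some cell lies in $E$ or $E'$ and is tiled by its descendant cells at each level. The lengths of the finitely many edges of $B$ which arise from it form a nonzero solution of $x=M(r)x$, where the matrix $M(z)$ has entries in $z\Z[z]$. So $\det(I-M(r))=0$, and $1/r$ is an algebraic integer. Thus all the $\Delta_L$ lie in a fixed free abelian group, of rank $R$ say, with coordinates at most $e^{CL}$. By Cramer's rule any $R+1$ elements of $\Delta_L$ satisfy a nontrivial integer relation with coefficients at most $e^{CL}$. So $\Delta_L$ cannot contain $R+1$ nonzero elements whose successive ratios all exceed $Re^{CL}$. The logarithms of its positive elements are therefore covered by $R$ intervals of length $CL$, and there are at most $J=R(CL/\log\Theta+2)$ possible splitting indices.

At a splitting index which is not useful, $y$ is within $s_{j+1}/2$ of an extreme point of $\cY_j$, so it lies in one of three parts. This gives the bound $4^J\Theta^m$, and it remains to take $\Theta$ large.
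\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slide}]
Apart from boundedly many pieces near the ends of $\sigma$ and $\sigma'$, sliding pieces give pairs, and $S_v^{-1}S_u$ is determined by the state. At each level only boundedly many pairs fail to be children of pairs. So if the proposition is false, there are $h>0$ and arbitrarily large $N$ for which some one pair has descendant pairs of level $N$ in at least $e^{hN}$ states. Pick one descendant for each state, and choose among them uniformly at random. Let $\xi_l$ be the state of its ancestor at level $l$.

Fix a large $L$. Divide the levels from that of the initial pair up to $N-\sqrt N$ into consecutive \emph{blocks} $[s,s+L]$. Each pair has boundedly many children, so the Shannon entropies satisfy
\[
hN\le H(\xi_N)\le\sum_sH(\xi_{s+L}\mid\xi_s)+C(\sqrt N+L).
\]
Given $\xi_s$ and the labels of $\xi_{s+L}$, let $\cY$ be the set of possible shifts of $\xi_{s+L}$. Let $U_s$ be the number of indices useful for the actual shift. Since $H(U_s)\le(1+\mathbb EU_s)\log2$, Lemma~\ref{lem:useful} gives
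\[
H(\xi_{s+L}\mid\xi_s)\le C+hL/2+\log(2\Theta)\,\mathbb EU_s .
\]
Hence $\sum_s\mathbb EU_s\ge3c_1N$ for large $N$, with $c_1>0$ independent of $L$. We discard the useful indices $j\le c_1L$, which leaves at least $c_1N$ on average.

For a remaining index $j$, let $q$ be the largest integer with $r^{-q}s_j\le\epsilon_0/2$. We say that the block \emph{points to} the level $s+L+q$. Different $j$ give different $q$. Moreover $c_1L/2\le q\le Q(L)$, for a number $Q(L)$ which depends on the finite set $\Delta_L$ but not on $N$.

Given $M$, choose large $L_1<\dots<L_M$ with $c_1L_{m'}/2>L_m+Q(L_m)$ whenever $m<m'$. Then distinct blocks of these lengths which point to the same level do not overlap. Now let $N$ be large. On average, blocks point to levels at least $c_1MN$ times in total, and all these levels are below $N-n_0$. So for some line of descent there is a level $k\le N-n_0$ to which at least $c_1M$ blocks point.

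In any one of these blocks we may replace the chosen descent by another with the same final labels, and continue as before. This changes the shift at level $k$ by an amount of modulus between $r\epsilon_0/(4\Theta)$ and $\epsilon_0/2$. The available descendants depend only on the labels. So replacements in different blocks can be made simultaneously, and their effects add. Each result is the state of two actual cells of level $k$, with unchanged labels.

In Case II we may choose the sign of each change. In Case I at least half of the changes have the same sign. For large $M$ we can therefore move the shift a distance $3$ in steps of size at most $\epsilon_0/2$, in either direction in Case II and in some direction in Case I. This contradicts Lemma~\ref{lem:forb}.
\end{proof}

\section{Relative Positions}

\subsection{Overview}
A piece may slide freely along a straight segment of $F$, but a hole which is bounded by that segment does not register the shift. So where a hole touches $F$ in a straight part, we record only the line. With this convention there are subexponentially many relative positions. Outside sliding pairs this holds because, over any long run of levels, there are only boundedly many choices.

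\subsection{Flat Points}

\begin{defn}
A point $p$ is \emph{flat for} $F_w$ if it is the midpoint of a segment of length $2\lambda r^{|w|}$ contained in the trace of a side of $F_w$. Let $\phi(p)\le\infty$ be the least level of a piece for which $p$ is flat.

A line $\ell$ is a \emph{wall} for a piece $Q$ of level $l$ if there are a piece $P$ of level at most $l$, which is neither $Q$ nor an ancestor of $Q$, and a disc of radius $10r^l$ centred on $\ell$ within $r^l$ of $Q$, such that $B_P$ meets the disc in a half-disc whose diameter lies in $P\cap\ell$.
\end{defn}

\begin{lem}\label{lem:block}
There is $C_0$ such that for each $L$ and each $\lambda\le r^L/4$ there is $L'\ge L$ with the following properties.
\begin{itemize}
\item[(a)] Let $P\ne Q$ be pieces of level $l$ whose bodies have no patterned edges sharing a nondegenerate segment. Consider the points $q\in Q$ for which there is $p\in P$ such that $|p-q|\le r^{l+L'}$ and no point of $[p,q]$ is flat for $P$ or $Q$. These lie in $C_0$ discs of radius $r^{l+L}$.
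\item[(b)] Let $\ell$ be a wall for a piece $Q$ of level $l$, containing no edge of $B_Q$ of length at least $r^{l+L}/2$. Consider the points $q\in Q\setminus\ell$ for which there is $p\in\ell$ such that $|p-q|\le r^{l+L'}$ and no point of $(p,q]$ is flat for $Q$. These lie in $C_0$ discs of radius $r^{l+L}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take counterexamples $P_s,Q_s$ with $L'=s\to\infty$, and magnify them by $r^{-l}$. After translating and passing to a subsequence, their defining similarities converge. The limit sets $P,Q$ have bodies with disjoint interiors. So $B_P\cap B_Q$ consists of boundedly many points and segments $\Gamma=\sigma\cap\sigma'$, where $\sigma,\sigma'$ are edges. Call a limit of points $q$ as in the statement a \emph{site}. Every site lies in $P\cap Q$. It suffices to show that the sites in each $\Gamma$ are within $r^L/2$ of boundedly many points.

First, no site $x\in\Gamma$ is the midpoint of a segment of length $r^L$ in $P\cap\sigma$, or in $Q\cap\sigma'$. Suppose the former. Then near $x$ the body of $P_s$ is a half-plane whose boundary points are flat for $P_s$. This half-plane contains $p$, and its interior does not contain $q$. So $[p,q]$ contains a flat point, which was excluded.

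Let $Z$ be the boundary of $P\cap Q\cap\Gamma$. If $Z$ has at most six points we are done. Otherwise take $z_1<\dots<z_7$ in $Z$, and points $g_2,g_4,g_6\in\Gamma\setminus(P\cap Q)$ close to $z_2,z_4,z_6$. Let $R$ be a closed rectangle with midline $[g_2,g_4]$, so thin that near $R$ the two limit bodies are complementary half-planes. Minimise $|p-q|$ over $p\in P_s\cap R$ and $q\in Q_s\cap R$. As $z_3\in P\cap Q$, the minimum tends to $0$, and the minimisers stay away from $\partial R$.

The bodies of $P_s$ and $Q_s$ cover all of $R$ except for an area which tends to $0$. By fatness, for large $s$ neither another piece of the same level nor the complement of $O$ comes near the minimisers. If the minimum were positive they would form a bottleneck. So $P_s$ and $Q_s$ meet inside $R$, necessarily on the edges $\sigma_s,\sigma'_s$ which correspond to $\sigma,\sigma'$.

The same holds over $[g_4,g_6]$. Hence $\sigma_s$ and $\sigma'_s$ share a segment, and by hypothesis one of them is tame. By the first step, the sites in $\Gamma$ are then within $r^L/2$ of the boundary of a tame trace. Lemma~\ref{lem:sides}(b) completes the proof.

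(b) Take limits as before, keeping $\ell$ fixed. The sites lie in $B_Q\cap\ell$, which consists of boundedly many points and edges. Edges shorter than $r^L/2$ are harmless, so let $\sigma'$ be one of the others. By hypothesis $\sigma'_s\not\subset\ell$.

If a site were the midpoint of a segment of length $r^L$ in $Q\cap\sigma'$, then $[p,q]$ would contain a flat inner point of $\sigma'_s$. This point must be $p$. But $\sigma'_s$ does not cross the wall, so this would force $\sigma'_s\subset\ell$. If the boundary of $Q\cap\sigma'$ had seven points, we could repeat the rectangle argument with the half-disc and its diameter in place of $B_{P_s}$ and $P_s$. It would give two points of $\sigma'_s$ on $\ell$, which is again impossible. So the sites in $\sigma'$ are within $r^L/2$ of six points.
\end{proof}

\subsection{The Count}

\begin{propn}\label{prop:types}
Let $\gamma>0$, and let $\lambda$ be sufficiently small. Consider $p,q\in F$ with $|p-q|\le r^k$ and $\phi(q)\ge k$, such that no point of the open segment $(p,q)$ is flat for a piece of level at most $k$. Let $F_v$ be a level $k$ piece containing $q$. Then each of the following takes at most $Ce^{\gamma k}$ values:
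\begin{itemize}
\item[(a)] the map $S_v^{-1}S_u$, when $\phi(p)\ge k$ and $F_u$ is a level $k$ piece containing $p$;
\item[(b)] the line $S_v^{-1}\ell$, when $\phi(p)<k$, $\ell$ is the line of a side on which $p$ is flat for a piece of level $\phi(p)$, and $q$ lies strictly on the outer side of $\ell$.
\end{itemize}
\end{propn}

\begin{proof}
Let $L$ be large and $\lambda\le r^L/4$.

(a) We may assume $u\ne v$. Removing their common prefix and summing over its height, we may assume that they begin with different letters. Let $P_l,Q_l$ be the level $l$ ancestors of $F_u,F_v$. Let $l_*$ be the last level at which they slide, or $1$ if there is none. By Proposition~\ref{prop:slide} there are $e^{o(k)}$ possibilities for $l_*$ and the relative position and heights at that level.

For $l_*<l\le k-L'$, Lemma~\ref{lem:block}(a) applies to $p$ and $q$. The set which it covers is determined by $P_l$ and $Q_l$. So, given their relative position and heights, there are at most $C_1$ choices for $P_{l+L},Q_{l+L}$, where $C_1$ does not depend on $L$. The total is $e^{o(k)}C_1^{k/L}$.

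(b) Let $k_1=\phi(p)$, and let $P$ be the piece in question. By (a) at level $k_1$, and because $P$ has boundedly many long sides, there are $e^{o(k)}C_1^{k_1/L}$ possibilities for the position of $P$ and $\ell$ relative to $Q_{k_1}$.

Let $\Sigma$ be the finite set of points at which $\ell$ meets the end of an edge of $B_P$ or crosses an edge. There is a constant $A$ such that the following holds if $l\ge k_1+A$ and $\dist(p,\Sigma)\ge Ar^l$. In the disc of radius $10r^l$ about $p$, the piece $P$ contains $\ell$ and lies on its inner side, and $B_P$ is either the whole disc or the inner half. Let $k_2$ be the first such level $l\le k$, or $k$ if there is none. Either $k_2-k_1$ is bounded or $p$ is within $Cr^{k_2}$ of $\Sigma$. So there are boundedly many choices for $Q_{k_2}$.

If $k_2<k$ then $q\notin P$, so $q$ is not interior to $B_P$. Hence $\ell$ is a wall for $Q_l$ whenever $k_2\le l\le k$. Let $l_*$ be the last of these levels at which $\ell$ contains an edge of $B_{Q_l}$ of length at least $r^{l+L}/2$. At such a level the position of $\ell$ relative to $Q_l$ has boundedly many values. If there is no such level put $l_*=k_2$. After $l_*$ we apply Lemma~\ref{lem:block}(b) as in (a). Again the total is $e^{o(k)}C_1^{k/L}$, and it remains to take $L$ large.
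\end{proof}

\section{Empty Circles}

\subsection{Overview}
We replace $F$ by a finite union $X$ of points and segments. The boundary of the $R$-neighbourhood of $X$ changes its structure only at the radii of certain circles touching $X$, which we call events. There are too many events to avoid them all. We show in Proposition~\ref{prop:window} that those whose points of contact are not extremely close together leave long intervals of radii free.

\subsection{A Polygonal Approximation}
Let $Y$ be the union of one point of $F$ and the traces of all long tame sides. For a large integer $n$ put $K=2n$ and $X=\bigcup_{v\in\Lambda_K}S_vY$. For a piece $F_w$ of level at most $K$, let $X_w$ be the same union taken over its descendants. Then $X\subset F$, and every point of $F$ is within $r^K$ of $X$.

\begin{lem}\label{lem:X}
\begin{itemize}
\item[(a)] If $p$ is flat for a piece $F_w$ of level at most $K-C$, then $X_w$ contains a neighbourhood of $p$ in the corresponding side.
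\item[(b)] The polygons $\conv X_w$ have $e^{o(n)}$ vertices, uniformly in $w$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $I$ be the segment in the definition of flatness. The level $K$ descendants of $F_w$ near $p$ lie on the inner side of $I$. Remove from $I$ the finitely many points at which it enters or leaves one of their bodies or meets the end of one of their edges. A piece which meets one of the remaining intervals accumulates there from the open inner side, so its body covers the inner side of that whole interval. Hence each interval near $p$ meets only one piece, and is contained in it. It therefore lies in a tame side of that piece, which is long by Lemma~\ref{lem:sides}(a) or because it is an edge of a polygon. As $X_w$ is closed, (a) follows.

(b) We use Gusfield's halving argument for parametric shortest paths \cite{Gus}. Let $A_j(g)$ be the set of points $S_v(0)$, where $v$ has $j$ letters and $S_v$ has linear part $g$. Since plane rotations commute, at most $(j+1)^C$ linear parts occur. Let $N_j$ be the largest number of vertices of a polygon $\conv A_j(g)$. We have
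\[
A_{j+j'}(g)=\bigcup_{g_1g_2=g}\big(A_j(g_1)+g_1A_{j'}(g_2)\big),
\]
and in the plane the number of vertices of the convex hull is subadditive under both sums and unions. So $N_{j+j'}\le(j+1)^C(N_j+N_{j'})$, whence $\log N_j=O(\log^2j)$. Finally, $S_w^{-1}X_w$ is either $Y$ or a union of polynomially many sets $A_j(g)+gS_iY$ with $j\le K$.
\end{proof}

\subsection{Contacts}
An \emph{empty circle} is a circle of radius $R\in[r^n,r^{n-1}]$ whose open disc misses $X$. Its \emph{contacts} are its points in $X$. If $\nu$ is the unit vector from a contact $p$ towards the centre, then
\begin{equation}\label{eq:empty}
2R\,(y-p)\cdot\nu\le|y-p|^2\qquad(y\in X).
\end{equation}
Consequently, if $p\in F_w$ and $n+J\le|w|\le K-J$, then
\begin{equation}\label{eq:top}
(y-p)\cdot\nu\le3r^Jr^{|w|}\qquad(y\in F_w).
\end{equation}
Suppose that $\phi(p)\le7n/4$. By Lemma~\ref{lem:X}(a) the circle is tangent to the side on which $p$ is flat. It lies on the outer side, since otherwise \eqref{eq:top} would confine a small piece containing $p$ to a strip which is too narrow for it.

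\begin{lem}\label{lem:porous}
There is $\alpha\in(0,1)$, independent of $\lambda$ when $\lambda$ is small, and there are sets $\mathcal P_j$ of at most $Cr^{-\alpha j}$ words, with the following property. Let $p\in F_{wv}$ be a contact, where $w\in\Lambda_k$, $wv\in\Lambda_{k+j}$, $r^k\le2r^{n-2}$ and $k+j\le7n/4$. If $\phi(p)\ge k+j$, then $v\in\mathcal P_j$.
\end{lem}

\begin{proof}
For a unit vector $u$, let $E_u$ be the set where $y\cdot u$ is maximal on $F$, and let $Z_u$ be its boundary in the supporting line. By Lemma~\ref{lem:sides}(c), $Z_u$ has length zero. So there is $J_u\ge1$ for which the family
\[
\mathcal W_u=\{v\in\Lambda_{J_u}:\dist(F_v,Z_u)\le r^{J_u}\}
\]
satisfies $\sum_{\mathcal W_u}r^{|v|}\le\frac12$. By compactness there is $\eta_u>0$ with the following property. Suppose that $|\nu-u|\le2\eta_u$, and that $y\in F$ comes within $\eta_u$ of maximising $y\cdot\nu$. Then either $\dist(y,Z_u)\le r^{J_u}$, or $[y,y+\nu]$ meets $E_u$ at distance at least $r^{J_u}/2$ from $Z_u$.

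Cover the unit circle by finitely many arcs $|\nu-u|<\eta_u$, and consider only these $u$. Let $\eta$ be the least $\eta_u$, let $\lambda\le\min r^{J_u}/2$, and choose $J$ with $3r^J\le\eta$. Choose $\alpha<1$ with $\sum_{\mathcal W_u}r^{\alpha|v|}\le1$ for each $u$.

Take an infinite address of $p$ which begins with $wv$. Let $w'$ be a prefix of it which extends $w$ and has $n+J\le|w'|<k+j$. By \eqref{eq:top} the dichotomy applies to $S_{w'}^{-1}p$. In its second alternative, the radius from $p$ contains a point which is flat for $F_{w'}$. That point is in $X$, so it is $p$, contrary to $\phi(p)\ge k+j$. Hence the address continues after $w'$ with a word of $\mathcal W_u$.

Here $u$ can be chosen from the letters of $w'$ after $w$, together with the direction of $\nu$ in the frame of $F_w$ to within $\eta$. There are boundedly many choices for this approximate direction, and for the letters needed to reach height $n+J$. After that the address follows a fixed tree in which the weights $r^{\alpha|v|}$ at each branching sum to at most $1$. This tree has at most $Cr^{-\alpha j}$ branches when it is stopped at total height $k+j$.
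\end{proof}

\subsection{Events}
Fix $\epsilon=\delta/20$, and put $e=\lfloor\epsilon n\rfloor$ and $\rho=r^e$. Having fixed $\alpha$, choose $\gamma>0$ with $\exp(4\gamma)<r^{-\epsilon(1-\alpha)/2}$. Then fix $\lambda$ so small that all the preceding results apply.

\begin{defn}
An \emph{event} is an empty circle with at least two contacts, which satisfies one of the following:
\begin{itemize}
\item[(i)] it has at least three contacts;
\item[(ii)] it has two antipodal contacts;
\item[(iii)] it is tangent to a segment of $X$ at a contact which is not an inner point of any segment in $X$.
\end{itemize}
The event is \emph{large} if its set of contacts has diameter at least $\rho^{10}r^n$.
\end{defn}

\begin{propn}\label{prop:window}
Let $I\subset[1,1/r]$ be a nondegenerate interval. For large $n$ there is an interval $\mathcal J=[t_0,t_0\exp(5\rho)]\subset I$ such that no large event has its radius in $r^n\mathcal J$.
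\end{propn}

\begin{proof}
Consider the large events whose contacts have diameter $\eta\in(r^{m+1},r^m]$. There are $O(n)$ values of $m$, and $m+e\le7n/4$. We cover the radii of these events by
\begin{equation}\label{eq:cover}
\exp(4\gamma n+o(n))\,\rho^{-\alpha}
\end{equation}
intervals of length $C\rho r^n$. By the choice of $\gamma$ the total number is then $o(1/\rho)$, which proves the proposition.

Call a contact $p$ \emph{straight} if $\phi(p)\le m+e$. To any other contact attach a word $w\in\Lambda_{m+e}$ with $p\in X_w$. The contact in (iii) is not straight, by Lemma~\ref{lem:X}(a), and for it we choose $w$ so that $X_w$ contains a tangent segment at $p$. By Lemma~\ref{lem:porous} there are $C\rho^{-\alpha}$ possibilities for $w$ relative to its level $m$ ancestor.

Call $p$ \emph{stable} if $\nu$ makes an angle of at least $r^{m+e-n}$ with the outer normal of every edge of $\conv X_w$, and \emph{unstable} otherwise. In the stable case the vertex $z$ which maximises $z\cdot\nu$ satisfies
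\[
(z-y)\cdot\nu\ge|z-y|\sin(r^{m+e-n})\qquad(y\in X_w).
\]
Since $|z-p|\le r^{m+e}$, \eqref{eq:empty} forces $p=z$. In particular the contact in (iii) is unstable.

\medskip\noindent\emph{Carriers.}
Choose two or three contacts of an event, and let $k$ be the smaller of $m$ and their largest value of $\phi$. If $\phi(p)<k$, the \emph{carrier} of $p$ is the tangent line at $p$, oriented towards the circle. Otherwise it is the level $k$ ancestor of a piece of level $\phi(p)$ for which $p$ is flat, if $p$ is straight, and of $F_w$ if not. At least one carrier is a piece. A contact whose carrier is a piece $F_u$ lies in $X_u$.

Open chords of the circle miss $X$, so Proposition~\ref{prop:types} applies. Up to isometry there are therefore at most $C\exp(4\gamma n)$ configurations of carriers. Here the isometries are required to match the maps $S_u$, and so they also match the sets $X_u$. We fix one configuration, and move all the events which have it onto one copy.

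\medskip\noindent\emph{Events with an unstable contact.}
Choose an unstable contact $p$, and a contact $q$ with $|p-q|\ge\eta/2$. Fix also the word $w$ and an edge normal close to $\nu$. By Lemma~\ref{lem:X}(b) this costs a factor $\exp(o(n))\rho^{-\alpha}$. Let a second event, with $p',q',\nu',R'$, have the same data. Then $|p-p'|\le C\rho\eta$ and $|\nu-\nu'|\le C\rho\eta/R$. Both $p$ and $p'$ lie outside both open discs, so \eqref{eq:empty} gives
\[
|(p-p')\cdot\nu|+|(p-p')\cdot\nu'|\le C\rho^2\eta^2/R .
\]
If the carrier of $q$ is a piece, then $q$ lies outside the second disc. Now $(q-p)\cdot\nu=|q-p|^2/(2R)$, and the estimates above give $(q-p')\cdot\nu'=(1+O(\rho))(q-p)\cdot\nu$. So \eqref{eq:empty} yields $R'\le(1+C\rho)R$, and the reverse inequality follows by symmetry.

If the carrier is a line with unit normal $\omega$, then $p$ has height $R|\nu-\omega|^2/2$ above it, and $|\nu-\omega|=|p-q|/R\asymp\eta/R$. The heights of $p$ and $p'$ differ by $O(\rho\eta^2/R)$, and $|\nu'-\omega|=(1+O(\rho))|\nu-\omega|$. Again $R'=(1+O(\rho))R$. So one interval suffices for each choice of data.

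\medskip\noindent\emph{Events without an unstable contact.}
These are of kind (i) or (ii), and we choose three contacts or the two antipodal ones. Let $X^*$ be the union of the carriers which are lines and of the following subsets of each carrier $F_u$ which is a piece:
\begin{itemize}
\item the points which are flat for $F_u$;
\item if $k=m$, the points which are flat for a piece $F_{uv}$ of level $m+j$ with $v\in\mathcal P_j$ and $j\le e$, and the vertices of $\conv X_{uv}$ for those with $j=e$.
\end{itemize}
The set $X^*$ is determined by the configuration. It contains the chosen contacts, by Lemma~\ref{lem:porous}, and it misses the open disc.

Apart from at most two lines, $X^*$ consists of $N\le\exp(o(n))\rho^{-\alpha}$ points and segments. Two of these segments cannot cross if they belong to nested pieces, since a piece lies locally on one side of its flat points. If they belong to bodies with disjoint interiors, they can cross only at a vertex of a polygonal body. So $X^*$ is a disjoint union of $f=O(N)$ \emph{faces}, each a point or an open interval of a line. A circle whose disc misses $X^*$ touches each face at most once.

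Join the centres of such circles to their points of contact with $X^*$. An inner point of one of these radii has a unique nearest point in $X^*$, so the radii do not cross. Contracting the faces gives a simple planar bipartite graph. By Euler's formula at most $2f$ circles touch three faces, and at most $3f$ pairs of faces are touched by a common circle. This is the usual linear bound for planar Voronoi diagrams. A circle which touches two faces at antipodal points has diameter equal to their distance. So these events have $O(N)$ radii, and \eqref{eq:cover} follows.
\end{proof}

\section{The Periodic Function}

\subsection{Overview}
On the interval $\mathcal J$ each corner of the neighbourhood of $X$ contributes to the area a series of powers with coefficients of one sign. A fifth difference then shows that a smooth $G$ must be constant, and a second application shows that it cannot be constant.

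\subsection{The Area Between Events}
Let $A(R)$ be the area of the $R$-neighbourhood of $X$, and put $a(t)=r^{n(D-2)}A(r^nt)$. Since $v_n(t-r^n)\le a(t)\le v_n(t)$, Lemma~\ref{lem:rate} gives
\begin{equation}\label{eq:aW}
a=W+O(\rho^{20})\quad\text{on }[1,1/r].
\end{equation}
Let $\mathcal B=\{\frac32,\frac52,\frac72,\dots\}\cup\{3,5,7,\dots\}$.

\begin{lem}\label{lem:series}
On the interval $\mathcal J$ of Proposition~\ref{prop:window} there are a quadratic polynomial $\Pi$ and numbers $w_\beta\ge0$ such that
\begin{equation}\label{eq:series}
a(t)=\Pi(t)-\sum_{\beta\in\mathcal B}w_\beta\frac{t^2(t/t_0)^{-\beta}}{(2-\beta)(1-\beta)}+O(\rho^{20}),
\end{equation}
and
\begin{equation}\label{eq:CS}
w_{3/2}^2\le C\rho^{-1}w_{5/2}.
\end{equation}
\end{lem}

\begin{proof}
There are finitely many radii of events. For any other $R$, the boundary of the neighbourhood consists of disjoint closed curves made of segments and circular arcs. Its \emph{corners} are the centres of the empty circles with two contacts. Let $\theta\in(0,\pi)$ be the angle between the two radii at a corner, let $\Omega$ be the total angle of the arcs, and let $\chi$ be the Euler characteristic of the neighbourhood. The length of the boundary is $A'$. Differentiating it, and using the Gauss--Bonnet formula $\Omega-\sum\theta=2\pi\chi$, we get
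\begin{equation}\label{eq:GB}
A''=\Omega-\sum2\tan(\theta/2)=2\pi\chi-\sum\big(2\tan(\theta/2)-\theta\big),
\end{equation}
where the sums are over the corners.

The length $A'$ can jump only when two straight parts of the boundary meet from opposite sides, and that is a large event. The neighbourhoods are isotopic as long as no centre of an empty circle lies in the convex hull of its contacts \cite{Gro}, and such a circle is also a large event. So on $\mathcal J$ the function $a'$ is continuous and piecewise analytic, and $\chi$ is constant.

Next, $\Omega\le A'/R$. Also $A'\le2A/R$, because the radii from the boundary to $X$ sweep out disjoint rectangles and sectors. So the first equality in \eqref{eq:GB} gives
\begin{equation}\label{eq:angles}
r^{nD}\int_{\mathcal J}\sum\theta\,dt\le\int_{\mathcal J}(a'/t-a'')\,dt\le C .
\end{equation}

Near a corner which is not an event, the distance to $X$ is the minimum of two functions, each the distance to a point or to a line. Let $\mu\in\{0,1,2\}$ be the number of points. The corner moves analytically as $t$ varies, and
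\[
\sin(\theta/2)=s\,(t/t_0)^{-\mu/2}
\]
for a constant $s$. Indeed $\sin(\theta/2)=h/(2R)$ for two points at distance $h$, and $\sin^2(\theta/2)=h/(2R)$ for a point at distance $h$ from a line.

Call a corner \emph{wide} if at some time in $\mathcal J$ its contacts are at least $2\rho^{10}r^n$ apart. Their distance is $2R\sin(\theta/2)$, which changes by a factor less than $2$ on $\mathcal J$. So any event at which the corner ended would be large, and a wide corner persists throughout $\mathcal J$. For the other corners $2\tan(\theta/2)-\theta\le C\rho^{20}\theta$. By \eqref{eq:angles} they contribute $O(\rho^{20})$ to $a$, up to an affine function.

Finally,
\[
2\tan(\theta/2)-\theta=\sum_{k\ge1}c_k\sin^{2k+1}(\theta/2),\qquad c_k=\frac{4k}{2k+1}\binom{2k}{k}4^{-k}>0 .
\]
We sum this over the wide corners and integrate twice. The terms with $\mu=0$ are absorbed in $\Pi$, and we obtain \eqref{eq:series}. Moreover $w_{3/2}=c_1r^{nD}\sum s^3$ and $w_{5/2}=c_2r^{nD}\sum s^5$, where the sums are over the wide corners with $\mu=1$. By \eqref{eq:angles} we have $r^{nD}\sum s\le C/\rho$, so \eqref{eq:CS} follows from the Cauchy--Schwarz inequality.
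\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $D>1$]
Put $z=\exp\rho$ and $(Tg)(t)=g(zt)$. The operator $\mathcal D=(T-1)(T-z)(T-z^2)$ annihilates quadratic polynomials. Let
\[
x_\beta=z^{2-\beta},\qquad u_\beta=-t_0^2\,\frac{(x_\beta-1)(x_\beta-z)(x_\beta-z^2)}{(2-\beta)(1-\beta)} .
\]
Then $u_\beta>0$ for $\beta\in\mathcal B$, and $u_\beta\asymp\rho^3$ for each fixed $\beta$. By \eqref{eq:aW} and \eqref{eq:series},
\begin{align}
\sum_{\beta\in\mathcal B}w_\beta u_\beta&=\mathcal DW(t_0)+O(\rho^{20}),\label{eq:third}\\
\sum_{\beta\in\mathcal B}w_\beta u_\beta(x_\beta-x_D)^2&=(T-x_D)^2\mathcal DW(t_0)+O(\rho^{20}).\label{eq:fifth}
\end{align}

Let $G_1=(\partial+2-D)(\partial+1-D)(\partial-D)G$. Since $G$ is of class $C^5$, the right side of \eqref{eq:fifth} is
\[
\rho^5\big(t_0^{2-D}G_1''(\log t_0)+o(1)\big)\qquad(n\to\infty).
\]
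The left side is nonnegative, and $t_0$ can be taken in any prescribed subinterval of $[1,1/r]$. Hence $G_1''\ge0$ everywhere. As $G_1$ is periodic it is constant, and comparing Fourier coefficients shows that $G$ is a constant too. This constant is positive.

Now $(T-x_D)W=0$, so the left side of \eqref{eq:fifth} is $O(\rho^{20})$. Since $D<2$, its term with $\beta=\frac52$ is at least $c\rho^5w_{5/2}$. Thus $w_{5/2}=O(\rho^{15})$, and \eqref{eq:CS} gives $w_{3/2}=O(\rho^7)$. Also $|x_\beta-x_D|\ge c\rho$ for all $\beta\ge\frac52$, so $\sum_{\beta\ge5/2}w_\beta u_\beta=O(\rho^{18})$. The left side of \eqref{eq:third} is therefore $O(\rho^{10})$. But its right side is asymptotic to
\[
G\,t_0^{2-D}D(D-1)(2-D)\rho^3 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $\tau_k=2\pi k/\log(1/r)$. By \eqref{eq:G}, as $h\downarrow0$ the product $h\,\zeta(D+h+i\tau_k)$ tends to the mean of $G(u)\exp(i\tau_ku)$ over a period. Suppose that only finitely many of these means are nonzero. Then $G$ agrees almost everywhere with a trigonometric polynomial, and it does so everywhere because $W$ is monotone. This contradicts Theorem~\ref{thm:main}, and proves (a).

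A Minkowski measurable lattice set has constant $G$, which Theorem~\ref{thm:main} excludes. Attractors of nonlattice systems with the open set condition are Minkowski measurable by the theorem of Gatzouras \cite{Gat}. This proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Fal} K.~J. Falconer, On the Minkowski measurability of fractals, \emph{Proc. Amer. Math. Soc.} 123 (1995), 1115--1124.

\bibitem{FL} U.~Freiberg and J.~Lippold, The regular $n$-flake dust in $\R^2$ is not Minkowski measurable, arXiv:2607.00690.

\bibitem{Gat} D.~Gatzouras, Lacunarity of self-similar and stochastically self-similar sets, \emph{Trans. Amer. Math. Soc.} 352 (2000), 1953--1983.

\bibitem{Gro} K.~Grove, Critical point theory for distance functions, \emph{Proc. Sympos. Pure Math.} 54, Part 3, Amer. Math. Soc., 1993, 357--385.

\bibitem{Gus} D.~Gusfield, \emph{Sensitivity analysis for combinatorial optimization}, Ph.D. thesis, University of California, Berkeley, 1980.

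\bibitem{Hoc} M.~Hochman, On self-similar sets with overlaps and inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.

\bibitem{Ken} R.~Kenyon, Rigidity of planar tilings, \emph{Invent. Math.} 107 (1992), 637--651.

\bibitem{KPW} S.~Kombrink, E.~P.~J. Pearse and S.~Winter, Lattice-type self-similar sets with pluriphase generators fail to be Minkowski measurable, \emph{Math. Z.} 283 (2016), 1049--1070.

\bibitem{KW} S.~Kombrink and S.~Winter, Lattice self-similar sets on the real line are not Minkowski measurable, \emph{Ergodic Theory Dynam. Systems} 40 (2020), 221--232.

\bibitem{Lap} M.~L. Lapidus, Vibrations of fractal drums, the Riemann hypothesis, waves in fractal media, and the Weyl--Berry conjecture, \emph{Ordinary and Partial Differential Equations IV}, Pitman Res. Notes Math. 289, Longman, 1993, 126--209.

\bibitem{LPW} M.~L. Lapidus, E.~P.~J. Pearse and S.~Winter, Minkowski measurability results for self-similar tilings and fractals with monophase generators, \emph{Contemp. Math.} 600 (2013), 185--203.

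\bibitem{LP} M.~L. Lapidus and C.~Pomerance, The Riemann zeta-function and the one-dimensional Weyl--Berry conjecture for fractal drums, \emph{Proc. London Math. Soc.} 66 (1993), 41--69.

\bibitem{LRZ} M.~L. Lapidus, G.~Radunovi\'c and D.~\v Zubrini\'c, \emph{Fractal Zeta Functions and Fractal Drums}, Springer, 2017.

\bibitem{LvF} M.~L. Lapidus and M.~van Frankenhuijsen, \emph{Fractal Geometry, Complex Dimensions and Zeta Functions}, 2nd ed., Springer, 2013.

\bibitem{OAI} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint, 2026, github.com/openai/math.

\bibitem{Sch} A.~Schief, Separation properties for self-similar sets, \emph{Proc. Amer. Math. Soc.} 122 (1994), 111--115.

\bibitem{Sta} L.~L. Stach\'o, On the volume function of parallel sets, \emph{Acta Sci. Math. (Szeged)} 38 (1976), 365--374.

\end{thebibliography}

\end{document}
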